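# Tight and Near-Linear Temporal Exploration via Colorings and Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Temporal Exploration Problem (TEXP), an agent has to visit all $n$ vertices of a graph whose edges change over time. Kammer, Kiefer, and Meintrup proved that $O(qn\log^3 n)$ time steps suffice if every snapshot is connected and the $2$-dimensional Weisfeiler–Leman ($2$-WL) coloring has $q$ vertex classes. We improve this to $O(qn+n\log^3 n\,\log^* q)$. For $q\ge \log^3 n\,\log^* n$, the new bound is $O(qn)$, which is optimal.

We also show that near-linear exploration does not require the structure provided by $2$-WL. If color refinement ($1$-WL) yields $p\le q$ classes, then $O(pn\log^4 n)$ time steps suffice. If the average temporal maximum degree is $D$, then $O(Dn\log^3 n)$ time steps suffice. For bounded-degree snapshots and for planar underlying graphs, this lowers the best known bound from $O(n^{3/2}\sqrt{\log n})$ to $O(n\log^3 n)$, within a factor $\log^2 n$ of the lower bound. All walks are computed in deterministic polynomial time.

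## 1 Introduction

A *temporal graph* $\mathcal G=(G_1,\dots,G_L)$ consists of $L$ simple undirected graphs, its *snapshots*, on one set $V$ of $n$ vertices. We call $\mathcal G$ *connected* if all snapshots are connected. Their union is the *underlying graph*, and the *label* of an edge is the set of time steps at which it is present. An agent following a *temporal walk* may, in time step $t$, wait or cross one edge of $G_t$. TEXP, introduced by Michail and Spirakis [13], asks for a temporal walk through all vertices when $\mathcal G$ is known in advance. For connected temporal graphs, the worst-case number of time steps is $\Theta(n^2)$ [8].

One route to better bounds is to restrict degrees. After work on bounded-degree snapshots [9, 10] and sparse underlying graphs [1, 8], Bastide, Groenland, Michel, Rambaud, and Smolarova [4] proved the bound $O(n^{3/2}\sqrt{D\log n})$. Here
$$D:=\frac1n\sum_{v\in V}\max_t\deg_{G_t}(v)$$
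is the *average temporal maximum degree*. They also obtained $O(Dn\log^3n)$ in expectation for independent, identically distributed snapshots. For underlying graphs of bounded treewidth, Adamson and Spirakis [2] reached $O(n^{4/3}\log^{5/2}n)$. Carnevale [5] proved a lower bound of $\Omega(\Delta n(1+\log(n/\Delta)))$ for maximum degree $\Delta$, and named the remaining polynomial gap as the main open question, even for constant $\Delta$.

A second route uses symmetry. Dogeas, Erlebach, Kammer, Meintrup, and Moses Jr. [7] explored temporal graphs with $r$ automorphism orbits in $O(rn^{1+\varepsilon})$ time steps. Kammer, Kiefer, and Meintrup [12] strengthened this to $O(qn\log^3 n)$, where $q\le r$ is the number of $2$-WL fibers, and made the construction efficient. Their work is our starting point. They leave open what can be achieved with $1$-WL.

We recall both colorings [11, 15]. A partition of $V$ is *equitable* if, for all classes $A,A'$ and every label, all vertices of $A$ have equally many edges with that label into $A'$. The $1$-WL algorithm finds the coarsest equitable partition, and we write $p$ for its number of classes. The $2$-WL algorithm first colors each ordered pair $(u,v)$ by whether $u=v$ and by the label of $uv$, if this is an edge. It then repeatedly extends the color of $(u,v)$ by the multiset, over $w\in V$, of the pairs formed by the colors of $(u,w)$ and $(w,v)$. Let $\chi$ be the stable coloring. The *fibers* are the classes of vertices $v$ with equal color $\chi(v,v)$. They form an equitable partition, so $p\le q$.

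### 1.1 Our Contribution

In the following statements, $\mathcal G$ is connected and its lifetime $L$ is at least the claimed number of time steps. The start vertex is arbitrary, and the walk is computed deterministically in time polynomial in $n$ and $L$. We write $\log^*$ for the iterated logarithm, taken to be at least $1$.

**Theorem 1.1.** *If $\mathcal G$ has $q$ fibers, it can be explored in $O(qn+n\log^3 n\,\log^* q)$ time steps.*

This improves the main theorem of [12] by a factor of order $\min\{\log^3 n,\ q/\log^* q\}$. Since $\Omega(qn)$ time steps can be necessary, it determines the worst case to be $\Theta(qn)$ for all $q\ge\log^3 n\,\log^* n$. For constant $q$, it only recovers the bound of [12].

Our second result replaces $q$ with the smaller parameter $p$.

**Theorem 1.2.** *If $\mathcal G$ has $p$ classes under $1$-WL, it can be explored in $O(pn\log^4 n)$ time steps.*

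For example, $p=1$ whenever every snapshot is a union of members of one fixed family of edge-disjoint regular graphs on $V$. The method behind Theorem 1.2 also applies without any regularity.

**Theorem 1.3.** *If $\mathcal G$ has average temporal maximum degree $D$, it can be explored in $O(Dn\log^3 n)$ time steps.*

This closes the gap between [4] and [5] up to logarithmic factors.

**Corollary 1.4.** *The following numbers of time steps suffice for exploration:*

1. *$O(\Delta n\log^3 n)$ if all snapshots have maximum degree at most $\Delta$;*
2. *$O(n\log^3 n)$ if the underlying graph is planar, and $O(kn\log^3 n)$ if it has treewidth $k$;*
3. *$O(n\log^3 n)$ for every connected temporal graph, if the agent may cross two edges per time step.*

Section 2 describes the ideas and their origins, and Sections 3 and 4 provide the common tools. Section 5 proves Theorem 1.1, and Section 6 proves the other upper bounds. Section 7 compares them with the lower bounds.

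## 2 Detailed Technical Overview

Like [7, 12], we work in phases, each of which visits part of the set $U$ of unvisited vertices.

### 2.1 Randomized Partial Exploration

The construction in [12] moves the agent within one fiber by doubly stochastic matrices supported on temporal reachability. Long moves spread the agent's position over many vertices, and a binary recursion interleaves moves of all lengths. Counting visits and subtracting pairs of repeated visits then bounds the number of distinct vertices from below.

We take this scheme from [12] and state it for abstract *states*, several of which may be located at one vertex (Section 4). The new work lies in constructing suitable matrices.

### 2.2 Exploring All Fibers Together

Treating the fibers separately costs $n\log^3 n$ up to $q$ times. However, spreading the agent over a $\delta$-fraction of *every* fiber takes only $\delta n+q$ time steps. We would therefore like to use one random walk for all fibers, with short detours into $U$.

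Such detours disturb the distribution of the walk, because the agent may be unable to return to the vertex it left. We preserve the distribution by placing additional probability mass on $U$ and *exchanging* it with the mass of the walk. This works if no vertex has to exchange with too much of $U$. We measure this congestion by the *load* of $U$. A potential function tells us which vertices to visit so that the load of the remainder decreases geometrically. The costs then form a geometric series with sum $O(qn)$, up to the additive term of Theorem 1.1.

### 2.3 From 2-WL to Degrees and 1-WL

An argument of [4] shows that, in $2h$ time steps, each vertex $y$ has $h$ partners that it can reach and be reached from. Moving to a random partner need not be doubly stochastic, since many vertices can share a partner $w$. But the vertices that use $w$ split into few chains, ordered by time, along which each can reach all later ones. We close each chain into a cycle through $w$ and move the agent along these cycles. The resulting matrix is exactly doubly stochastic, and the number of chains at $w$ is bounded by its degree.

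For $1$-WL, degrees may be large. We select a sparse part of each snapshot, preferring edges that have long been absent or will long be absent, and show that enough partners remain.

## 3 Preliminaries

Logarithms have base $2$, $[k]:=\{1,\dots,k\}$, and $\lambda:=\lceil\log n\rceil$. We assume that $n$ exceeds a suitable constant, since otherwise the quadratic bound suffices. For a function $f$ and a set $X$, we write $f(X):=\sum_{x\in X}f(x)$. All weights and probabilities below are rational numbers of polynomial bit length.

For an interval $I$ of time steps, we write $u\to_I v$ if an agent at $u$ can get to $v$ using the steps in $I$. Let $R_I(X)$ be the set of vertices reachable in this way from $X$. Every snapshot has an edge leaving each nonempty proper subset of $V$, which gives the following standard fact [8].

**Lemma 3.1.** *If $X\neq\emptyset$, then $|R_I(X)|\ge\min\{n,|X|+|I|\}$.*

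Fix an interval $I$ and a vertex $y$. For $t\in I$, let $F_t(y)$ contain the vertices reachable from $y$ using the steps of $I$ before $t$. Let $B_t(y)$ contain the vertices that can reach $y$ using the steps of $I$ after $t$. Put
$$C_t(y):=F_t(y)\cap B_t(y),$$
and note that $y\in C_t(y)$. A *boundary vertex at time $t$* is a vertex outside $C_t(y)$ with a $G_t$-neighbor in $C_t(y)$. We omit $y$ when it is clear. The next lemma is extracted from the proof of the key lemma of [4].

**Lemma 3.2.**

1. *For every $v$, the times $t$ with $v\in C_t$ form a (possibly empty) interval.*
2. *If $w$ lies in $C_t$ or has a $G_t$-neighbor there, then $y\to_I w$ and $w\to_I y$.*
3. *Every vertex is a boundary vertex at no more than two times.*
4. *At least $\min\{n,|I|/2\}$ vertices have a $G_t$-neighbor in $C_t$ for some $t\in I$.*

*Proof.* The sets $F_t$ increase with $t$ and the sets $B_t$ decrease, which gives (1). For (2), use step $t$ to wait or to cross the edge in the required direction. If $w$ is a boundary vertex at times $t_1<t_2<t_3$, then $w\in F_{t_1+1}\subseteq F_{t_2}$ and $w\in B_{t_3-1}\subseteq B_{t_2}$. Thus $w\in C_{t_2}$, a contradiction, and (3) follows. If $C_t=V$ for some $t$, then (4) is immediate. Otherwise there is a boundary vertex at every time, and (3) implies (4). ∎

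## 4 From Spreading Transitions to Temporal Walks

Let $\Omega$ be a finite set of *states*, each *located* at a vertex. A *mass function* assigns a nonnegative number to each state and is viewed as a row vector. An *$I$-transition from $\mu$ to $\mu'$* is a stochastic matrix $Q$ on $\Omega$ such that

- $\mu Q=\mu'$, and
- $Q(x,x')>0$ only if the location of $x$ can reach the location of $x'$ during $I$.

The transition has *spread $h$* if $Q(x,x')\le\mu'(x')/h$ for all $x,x'$.

**Observation 4.1.** *If $Q$ is a transition from $\mu$ to $\mu'$ and a row vector satisfies $\xi\le\mu/h$ entrywise, then $\xi Q\le\mu'/h$. Consequently, a product of transitions over consecutive intervals has spread $h$ if one of its factors does.*

For the second statement, note also that multiplying by a stochastic matrix from the left takes convex combinations of rows.

Given an integer $H\ge4$, put $K:=\lfloor H/4\rfloor$ and $c:=4(1+\lfloor\log K\rfloor)$. For $i\in[K]$, let $2^{j(i)}$ be the largest power of two dividing $i$, and put
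$$h_i:=\min\{H,\ c\,2^{j(i)}\}.$$
At most $K/2^j$ indices have $j(i)=j$. Hence
$$\sum_{i=1}^K h_i=O(H\log^2H).\tag{1}$$
The following lemma is a weighted, abstract form of the partial exploration argument of [12].

**Lemma 4.2.** *Let $I_1,\dots,I_K$ be consecutive intervals, and let $\mu_0,\dots,\mu_K$ be mass functions of total mass $N\le2H$. Let $Q_i$ be an $I_i$-transition from $\mu_{i-1}$ to $\mu_i$ with spread $h_i$. Suppose that every $y\in U\subseteq V$ has a state $\hat y$ located at $y$ with $\mu_i(\hat y)=1$ for all $i$.*

*Then, for any nonnegative weights $\omega$ on $U$, some temporal walk during $I_1\cup\dots\cup I_K$ visits a set $Y\subseteq U$ with $\omega(Y)\ge\omega(U)/32$. It can be found deterministically in time polynomial in the size of these data.*

*Proof.* Consider the Markov chain $X_0,\dots,X_K$ with initial distribution $\mu_0/N$ and transition matrices $Q_i$. Each outcome of positive probability gives a temporal walk through the locations of its states. Let $Z_y$ count the indices $i\in[K]$ with $X_i=\hat y$. Since $X_i$ has distribution $\mu_i/N$, we have $\mathbb E Z_y=K/N$.

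Let $s<t$ with $2^j\le t-s<2^{j+1}$. One of $s+1,\dots,t$ is divisible by $2^j$. Observation 4.1 therefore gives
$$\Pr[X_t=\hat y\mid X_s=\hat y]\le\frac1{\min\{H,c2^j\}}\le\frac1H+\frac1{c2^j}.$$
For fixed $s$, each $j\le\lfloor\log K\rfloor$ accounts for at most $2^j$ values of $t$. The sum over all $t>s$ is thus at most
$$\frac KH+\frac{1+\lfloor\log K\rfloor}{c}\le\frac12.$$
It follows that $\mathbb E\binom{Z_y}2\le K/(2N)$. Define
$$\Xi:=\sum_{y\in U}\omega(y)\Bigl(Z_y-\binom{Z_y}2\Bigr).$$
As $K\ge H/8$ and $N\le2H$, we have $\mathbb E\,\Xi\ge\omega(U)/32$. The expression in parentheses vanishes for $Z_y=0$ and never exceeds $1$. So $\Xi$ is at most the weight of the visited vertices.

Now fix $X_0,X_1,\dots$ in this order, each time choosing a state of positive conditional probability that maximizes the conditional expectation of $\Xi$ [3]. This expectation is a linear combination of conditional probabilities of events $X_s=\hat y$ and $X_s=X_t=\hat y$. All of these are computable from products of the matrices $Q_i$. ∎

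The lemma chooses the first vertex of its walk. By Lemma 3.1, the agent can get there if we reserve $n$ time steps before $I_1$.

## 5 Temporal Exploration via 2-WL Fibers

### 5.1 Reachability Between Fibers

Call a relation on $V$ *invariant* if it is a union of color classes of $\chi$. We use two standard properties of $2$-WL (compare [12, Section 4]).

- Invariant relations are closed under union, intersection, converse, and composition. Equality and the edge relations of the snapshots are invariant, and hence so is $\to_I$.
- An invariant relation is *biregular* between any two fibers $S',S$. That is, all vertices of $S'$ have the same number $d$ of successors in $S$, and all vertices of $S$ have the same number $d'$ of predecessors in $S'$. In particular, $d|S'|=d'|S|$.

The next lemma is a variant of the reachability lemmas in [7, 12].

**Lemma 5.1.** *Let $\ell\in[n]$ and $|I|=\ell+q$. Then $|R_I(u)\cap S|\ge\ell|S|/n$ for every vertex $u$ and every fiber $S$.*

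*Proof.* After $\ell$ steps, $u$ reaches at least $\ell$ vertices. Hence it reaches a subset $X$ of some fiber $S'$ with $|X|\ge\ell|S'|/n$. Let $J$ consist of the remaining $q$ steps.

By biregularity, the set reachable from all of $S'$ is always a union of fibers. Until it equals $V$, it therefore gains a whole fiber in each step. Thus $R_J(S')=V$, and the degrees $d,d'$ of $\to_J$ between $S'$ and $S$ are positive. Counting the pairs that start in $X$ gives
$$|R_J(X)\cap S|\ge \frac{d|X|}{d'}=\frac{|X||S|}{|S'|}\ge\frac{\ell|S|}{n}.\qquad∎$$

For an interval $I$ of length $2q$, let
$$M_I(y):=\{w: y\to_I w\text{ and }w\to_I y\}.$$
Lemma 3.2 gives $|M_I(y)|\ge q$. Let $\nu_I(y,\cdot)$ be the uniform distribution on $M_I(y)$, and put $s_I(w):=\sum_{y\in V}\nu_I(y,w)$. Mutual reachability is invariant, so $|M_I(y)|$ depends only on the fiber of $y$, and $s_I$ is constant on each fiber. Moreover, $s_I(V)=n$.

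For every $w\in V$ and every such interval $I\subseteq[\min\{L,n^3\}]$, define the *load function*
$$a_{I,w}(y):=\frac{q\,\nu_I(y,w)}{1+s_I(w)}.$$
There are at most $n^4$ load functions. Each takes values in $[0,1]$ and has total at most $q$. The *load* of a set $U$ is the maximum of $a(U)$ over all load functions $a$. Our walk will end before time $n^3$, so no later intervals are needed.

### 5.2 Exploring a Set of Small Load

Put $b:=\lambda^2$.

**Lemma 5.2.** *Let $U$ have load at most $7b$, and let $\omega$ be nonnegative weights on $U$. From any vertex and start time, we can compute in polynomial time a walk that spans $O(nb)$ time steps and visits a set $Y\subseteq U$ with $\omega(Y)\ge\omega(U)/32$, provided these steps lie in $[\min\{L,n^3\}]$.*

*Proof.* Let $H:=\lceil14bn/q\rceil$. We use a *background state* $v$ at every vertex $v$ and a *target state* $\hat y$ at every $y\in U$. Target states always have mass $1$. The background masses are always constant on each fiber and sum to $H$. Initially they all equal $H/n$.

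For an interval $I$ of length $2q$, define background masses
$$m_I(w):=\frac{H(1+s_I(w))}{2n}.$$
They have the required form. The bound on the load gives
$$\sum_{y\in U}\nu_I(y,w)=\frac{a_{I,w}(U)\,(1+s_I(w))}{q}\le m_I(w).\tag{2}$$
Summing over $w$ shows $|U|\le H$, so the total mass is at most $2H$. We use two kinds of transitions.

*Exchanges.* Suppose the background masses are $m_I$. During $I$, a target state $\hat y$ moves to the background state $w$ with probability $\nu_I(y,w)$. A background state $w$ moves to $\hat y$ with probability $\nu_I(y,w)/m_I(w)$ for each $y\in U$, and otherwise stays. By (2), these are valid probabilities. By the definition of $M_I(y)$, all moves are possible during $I$. Equal amounts of mass pass between $\hat y$ and $w$ in the two directions, so all masses are preserved.

*Jumps.* Let $m,m'$ be background masses of the required form, and let $h\in[H]$. Put $\ell:=\lceil hn/H\rceil$ and take an interval $J$ of length $\ell+q$. Target states stay where they are. From a background state $u$, choose a fiber $S$ with probability $m'(S)/H$, and move to the background state of a uniformly random vertex of $R_J(u)\cap S$.

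By biregularity, the uniform distribution on any fiber is mapped, conditionally on the choice of $S$, to the uniform distribution on $S$. Hence the jump turns $m$ into $m'$. By Lemma 5.1, the probability of moving from $u$ to $v\in S$ is at most
$$\frac{m'(S)}H\cdot\frac n{\ell|S|}=\frac{m'(v)\,n}{H\ell}\le\frac{m'(v)}h.\tag{3}$$

*Combining them.* Let $Q_i$ consist of a jump, an exchange, a second jump, and a second exchange, over consecutive intervals. Both jumps use $h=h_i$, and each produces the background masses needed by the exchange that follows it.

If we start in a background state, then (3) applies to the first jump. If we start in a target state, the first exchange takes us to a background state, and (3) applies to the second jump. In both cases, Observation 4.1 preserves the bound until the end. Thus $Q_i$ has spread $h_i$, and Lemma 4.2 yields the required set $Y$.

The transition $Q_i$ takes $O(h_in/H+q)$ time steps. By (1), the total, including the initial $n$ steps, is $O(n\log^2H+qH)=O(nb)$. ∎

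We call one application of Lemma 5.2 a *phase*.

### 5.3 Reducing the Load

We first split a set into parts of smaller load, using the method of pessimistic estimators [14].

**Lemma 5.3.** *Given $U\subseteq V$ and $k\in[n]$, we can compute in polynomial time a partition of $U$ into possibly empty parts $U_1,\dots,U_k$ such that, for all $i$ and all load functions $a$,*
$$a(U_i)\le 2a(U)/k+5\lambda.$$

*Proof.* Assign each vertex independently to a uniformly random part, and consider
$$\Psi:=\sum_{a}\sum_{i=1}^k\frac{\prod_{y\in U_i}(1+a(y))}{\prod_{y\in U}(1+a(y)/k)}.$$
Each summand has expectation $1$, and its conditional expectations are explicit products. Fixing the vertices one at a time therefore gives a partition with $\Psi\le n^5$. Since $2^z\le1+z\le e^z$ on $[0,1]$, we obtain $2^{a(U_i)}\le n^5e^{a(U)/k}$. Take logarithms. ∎

**Lemma 5.4.** *Let $k\in[n]$ and $k\lambda\le x\le kb$. If the set $U$ of unvisited vertices has load at most $kb$, then $O(\lambda+k\log(kb/x))$ phases reduce its load to at most $x$.*

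*Proof.* Call a load function $a$ *heavy* if $a(U)>x$ for the current set $U$. Define
$$\Phi(U):=\sum_{a\text{ heavy}}a(U)^k,\qquad \omega(y):=\sum_{a\text{ heavy}}a(y)\,a(U)^{k-1}.$$
Then $\omega(U)=\Phi(U)$, and removing vertices from $U$ never increases $\Phi$.

Suppose that some load function is heavy. Apply Lemma 5.3 and take a part $U_i$ of largest weight. Its load is at most $2b+5\lambda\le7b$. One phase therefore visits a set $Y\subseteq U_i$ with
$$\omega(Y)\ge\frac{\Phi(U)}{32k}.$$

For a heavy $a$, we have $\lambda\le x/k<a(U)/k$, and thus $a(Y)\le a(U_i)\le7a(U)/k$. Hence $z:=k\,a(Y)/a(U)$ lies in $[0,7]$, where $e^{-z}\le1-z/8$. It follows that
$$a(U\setminus Y)^k\le e^{-z}a(U)^k\le a(U)^k-\frac k8\,a(Y)\,a(U)^{k-1}.$$
Summing over the heavy load functions gives
$$\Phi(U\setminus Y)\le\Phi(U)-\frac k8\,\omega(Y)\le\Bigl(1-\frac1{256}\Bigr)\Phi(U).$$

We repeat this, recomputing the weights and the partition each time. Initially $\Phi\le n^4(kb)^k$, while $\Phi>x^k$ as long as a heavy load function exists. The bound on the number of phases follows. ∎

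### 5.4 Putting It All Together

*Proof of Theorem 1.1.* We maintain a power of two $k$ such that the unvisited vertices have load at most $kb$. Initially, $k$ is the least power of two with $kb\ge q$. Thus either $k=1$ or $k<2q/b\le q$. We proceed in three stages, skipping those that do not apply.

*Stage 1: $k\ge\lambda$.* Lemma 5.4 with $x=kb/2$ halves $k$ in $O(k)$ phases. Repeating this until $k<\lambda$ takes $O(q/b)$ phases in total.

*Stage 2: $1<k<\lambda$.* Put $k':=\max\{1,\ k/2^{\lceil\lambda/k\rceil}\}$ and $x:=k'b$. Then $x\ge b>k\lambda$ and $k\log(k/k')\le2\lambda$. So Lemma 5.4 replaces $k$ with $k'$ in $O(\lambda)$ phases.

We repeat this until $k=1$. If $k'>1$, then $2^{\lambda/k}<k\le q$ and $\lambda/k'\ge2^{\lambda/k}$. In other words, the ratio $\lambda/k$ is exponentiated in each repetition, and the stage ends once it reaches $\log q$. There are therefore $O(\log^*q)$ repetitions.

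*Stage 3: $k=1$.* Lemma 5.2 now applies to the entire unvisited set. With unit weights, each phase visits at least a $1/32$-fraction of it. Hence $O(\lambda)$ phases complete the exploration.

Altogether we use $O(q/b+\lambda\log^*q)$ phases of $O(nb)$ time steps each. The total is $O(qn+n\log^3n\,\log^*q)$, which is less than $n^3$ for large $n$, as required. Every step of the construction takes deterministic polynomial time. ∎

## 6 Temporal Exploration via Degrees and 1-WL

### 6.1 Transitions from Ports

Give every vertex $w$ a positive number $\kappa(w)$ of *ports*, and let $\Pi$ be the set of all ports. A *wiring* assigns to each port $z$ of $w$ and each time $t$ at most one vertex $\pi_t(z)$, which must be $w$ itself or a $G_t$-neighbor of $w$. We say that $y$ *meets* $z$ during $I$ if $\pi_t(z)\in C_t(y)$ for some $t\in I$.

**Lemma 6.1.** *Suppose we are given a wiring with $|\Pi|=O(n^2)$ and an integer $\rho\ge1$ with the following property: for every $h\in[n]$, every vertex meets at least $h$ ports during every interval of length $\rho h$. Then we can compute in polynomial time an exploration spanning $O(\rho|\Pi|\log^3n)$ time steps.*

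*Proof.* For each port of a vertex $w$, create an *active* and a *passive* state, both located at $w$. All $2|\Pi|$ states have mass $1$, so transitions are doubly stochastic matrices. Fix $h\in[n]$ and an interval $I$ of length $\rho h$.

*Chains.* Each vertex $y$ chooses exactly $h$ ports that it meets, together with one meeting time for each. For a port $z$ of $w$, list the vertices that chose $z$ in order of their meeting times, breaking ties arbitrarily. By Lemma 3.2(2), every listed vertex can reach $w$ and be reached from $w$ during $I$.

If $y$ precedes $y'$ in the list, then $y\to_Iy'$. To see this, let $t\le t'$ be their meeting times. The agent can get from $y$ to $\pi_t(z)$ before step $t$, and from $\pi_{t'}(z)$ to $y'$ after step $t'$. If $t=t'$, it waits in between. If $t<t'$, it goes to $w$ in step $t$, waits, and goes to $\pi_{t'}(z)$ in step $t'$.

*Cycles.* In the list of $z$, replace each vertex by all of its active states. Append $h$ copies of the passive state of $z$, and read the result as a cyclic sequence. Every state now occupies exactly $h$ positions in total. An active state occurs once in each of $h$ cycles, and a passive state occurs $h$ times in one cycle.

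Let each position send weight $1/h^2$ to each of the next $h$ positions of its cycle. Let $P(x,x')$ be the total weight sent from positions of $x$ to positions of $x'$. Every position sends and receives weight $1/h$, so $P$ is doubly stochastic.

A move between two active positions cannot pass over the $h$ passive positions, and thus goes forward in the list. Every other move goes between $w$ and a listed vertex, or stays at $w$. Hence $P$ is an $I$-transition.

If $x$ is active, it occurs at most once per cycle. Each of the $h$ positions of $x'$ then receives at most $1/h^2$ from $x$, so $P(x,x')\le1/h$. The symmetric argument applies if $x'$ is active. No weight passes between distinct passive states. Thus all entries of $P$ are at most $1/h$, except possibly the diagonal entries of passive states.

*Removing the diagonal.* Construct $P'$ in the same way for the next interval of length $\rho h$. Let $T$ be the permutation matrix that swaps the two states of each port; this takes no time. We claim that all entries of $PTP'$ are at most $2/h$.

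Write row $x$ of $P$ as $\alpha e_x+\xi$, where $e_x$ is the unit vector, $\xi\le1/h$ entrywise, $0\le\alpha\le1$, and $\alpha=0$ if $x$ is active. Observation 4.1 gives $\xi TP'\le1/h$. If $x$ is passive, then $e_xTP'$ is the row of an active state in $P'$, so it is also at most $1/h$. This proves the claim.

*Exploration.* Applying the construction with $2h$ in place of $h$ gives a transition of spread $h$ in $4\rho h$ time steps, for every $h\le n/2$. For $n/2<h\le2|\Pi|$, use the uniform matrix over an interval of length $n$, which is allowed by Lemma 3.1. So every spread $h\le2|\Pi|$ is available in $O(\rho h)$ time steps.

Apply Lemma 4.2 with $H=N=2|\Pi|$, unit weights on the unvisited vertices, and any state at $y$ as $\hat y$. By (1), we visit a $1/32$-fraction of the unvisited vertices in $O(\rho|\Pi|\log^2n)$ time steps, including the $n$ steps to reach the first vertex. After $O(\log n)$ repetitions, none remain. ∎

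### 6.2 Bounded Degrees

*Proof of Theorem 1.3.* Set $\kappa(w):=\max_t\deg_{G_t}(w)$, so that $|\Pi|=Dn$. At time $t$, wire distinct ports of $w$ to all of its $G_t$-neighbors. By Lemma 3.2(4), for $h\in[n]$, every vertex meets ports of at least $h$ vertices during any interval of length $2h$. Apply Lemma 6.1 with $\rho=2$. ∎

*Proof of Corollary 1.4.* The parameter $D$ is at most the maximum snapshot degree and at most the average degree of the underlying graph. The latter is below $6$ for planar graphs and below $2k$ for treewidth $k$. This gives (1) and (2).

For (3), we use a reduction from [4, 9]. Root a spanning tree of $G_t$ and order the children of each vertex. Join each vertex to its first child, and join consecutive siblings. The result is a spanning tree of maximum degree at most $3$, each edge of which corresponds to at most two edges of $G_t$. Apply (1) to the sequence of these trees. ∎

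### 6.3 Equitable Partitions

Fix the partition into the $p$ classes of $1$-WL. For classes $A,A'$, possibly equal, a *bundle of type $\{A,A'\}$* is a nonempty set consisting of all edges between $A$ and $A'$ with a given label. The edges of a bundle are present at the same times and form a biregular graph.

For each bundle $\beta$, fix a subset $\beta^\circ$ that covers every vertex of $A\cup A'$ and has degree at most $|A|/|A'|+2$ on $A'$ and at most $|A'|/|A|+2$ on $A$. Such a subset can be computed as follows. If each vertex of $A$ divides one unit equally among its neighbors in $\beta$, then each vertex of $A'$ receives $|A|/|A'|$. By integrality of flows, each vertex of $A$ can choose a single neighbor so that none is chosen more than $\lceil|A|/|A'|\rceil$ times. If $A\ne A'$, do the same from $A'$ to $A$ and take the union.

At time $t$, for each type with a bundle present, select two bundles of that type that are present at $t$:

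- the *past bundle*, whose last appearance before $t$ is earliest (counted as $0$ if there is none);
- the *future bundle*, whose first appearance after $t$ is latest (counted as $\infty$ if there is none).

Break ties arbitrarily. The *selected edges* at time $t$ are those in the sets $\beta^\circ$ of the selected bundles. A vertex $w\in A'$ is incident with at most
$$2\sum_A\Bigl(\frac{|A|}{|A'|}+2\Bigr)=\frac{2n}{|A'|}+4p$$
of them. Give $w$ exactly $\lfloor2n/|A'|\rfloor+5p$ ports. At each time, wire $p$ of them to $w$ itself, and use the others for all neighbors of $w$ along selected edges. Then $|\Pi|\le7pn$.

**Lemma 6.2.** *During any interval $I$, every vertex meets at least $\min\{n,\ |I|/(18\lambda)\}$ ports.*

*Proof.* Fix $y$, let $g$ be the number of ports it meets, and put $Z:=\bigcup_{t\in I}C_t$. The ports wired to their own vertices give
$$p|Z|\le g.\tag{4}$$
We may therefore assume that $C_t\ne V$ for all $t$.

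Call $t\in I$ *open* if a selected edge joins $C_t$ to its complement, and *closed* otherwise. At an open time, $y$ meets a port of a boundary vertex. By Lemma 3.2(3), there are at most $2g$ open times.

For each closed time $t$, choose an edge $u_tw_t$ of $G_t$ with $u_t\in C_t$ and $w_t\notin C_t$. Then $w_t\notin F_t$ or $w_t\notin B_t$. We show that the first alternative occurs at most $8\lambda g$ times. Reversing time interchanges the two alternatives, as well as past and future bundles, so the same bound holds for the second. This gives $|I|\le2g+16\lambda g\le18\lambda g$, as desired.

Fix a type $\{A,A'\}$. Let $\mathcal T$ be the set of closed times $t$ such that $w_t\notin F_t$ and $u_tw_t$ has this type. Put
$$C'_t:=C_t\cap(A\cup A'),\qquad s:=|Z\cap(A\cup A')|.$$
Order the vertices of $Z$ by their *entry time* $\min\{t:v\in C_t\}$, breaking ties in a fixed way.

For $t\in\mathcal T$, let $\beta_t$ be the past bundle of type $\{A,A'\}$. If there is an earlier time $r\in\mathcal T$ with $\beta_r=\beta_t$, take the latest such $r$ and set $Y_t:=C'_t\setminus C'_r$. Otherwise set $Y_t:=C'_t$. Let $E_t$ be the set of edges of $\beta_t^\circ$ with both ends in $Y_t$. We verify four properties.

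*(a) $Y_t$ consists of the last $|Y_t|$ vertices of $C'_t$ in the order.* If $r$ exists, Lemma 3.2(1) shows that $Y_t$ contains exactly the vertices of $C'_t$ with entry time greater than $r$. Otherwise the claim is trivial.

*(b) $u_t\in Y_t$.* Suppose that $r$ exists and $u_t\in C_r$. The bundle $\beta_t$ appears at time $r$. By the choice of the past bundle, the edge $u_tw_t$ appears at some time $r'$ with $r\le r'<t$. Since $u_t\in F_r\subseteq F_{r'}$, we get $w_t\in F_t$, a contradiction.

*(c) $|Y_t|\ge2$ and $|E_t|\ge|Y_t|/2$.* As $t$ is closed, no edge of $\beta_t^\circ$ leaves $C'_t$. If $r$ exists, it is also closed, and no such edge leaves $C'_r$. Hence none leaves $Y_t$. Now use (b) and the fact that $\beta_t^\circ$ covers $A\cup A'$.

*(d) The sets $E_t$ are pairwise disjoint.* Distinct bundles are disjoint. If $t'<t$ and $\beta_{t'}=\beta_t$, then $t'\le r$. The vertices of $Y_{t'}$ enter by time $r$ and those of $Y_t$ enter later, so $Y_{t'}\cap Y_t=\emptyset$.

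We finish with a count reminiscent of the bounds on $({\le}k)$-levels of Clarkson and Shor [6]. For $k\in\{2,4,\dots,2^\lambda\}$, call a pair of vertices *$k$-recent* if, for some $t$, both are among the last $k$ vertices of $C'_t$.

By Lemma 3.2(1), the sequence of sets $C'_t$ can be produced from the empty set by at most $2s$ single insertions and deletions. Each operation brings at most one new vertex among the last $k$, and so creates fewer than $k$ new pairs. Thus there are at most $2sk$ pairs that are $k$-recent.

If $k/2<|Y_t|\le k$, then by (a) and (c), the set $E_t$ consists of more than $k/4$ such pairs. By (d), this happens for at most $8s$ times $t$. Summing over $k$ gives $|\mathcal T|\le8\lambda s$.

Each class belongs to exactly $p$ unordered pairs of classes, counting the pair with itself. The values $s$ therefore sum to $p|Z|$ over all types. Together with (4), this gives the bound $8\lambda g$. ∎

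*Proof of Theorem 1.2.* The wiring is computable in polynomial time. By Lemma 6.2, we can apply Lemma 6.1 with $\rho=18\lambda$ and $|\Pi|\le7pn$. ∎

## 7 Lower Bounds for Temporal Exploration

The lower bounds in this section are known. We recall them to show how close the new upper bounds are.

The bound $\Omega(qn)$ comes from the rotating star [7, 8, 12]. For $3\le q\le n/2$, let every snapshot be a spanning star whose center cycles through $q-1$ fixed vertices. The other $n-q+1$ vertices are interchangeable by automorphisms, so $p$ and the number of fibers are at most $q$.

To enter one of these other vertices, the agent must begin a step at the current center. After leaving one of them, it can only wait or move to the current center, until it first begins a step there. A vertex entered in this way becomes the center again only $q-1$ steps later. Exploration therefore takes $\Omega(qn)$ time steps. For $q>n/2$, use the instance for $\lfloor n/2\rfloor$.

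Thus, over temporal graphs with at most $q$ fibers, Theorem 1.1 is optimal for $q\ge\log^3n\,\log^*n$. Likewise, Theorem 1.2 is optimal up to a factor $O(\log^4n)$.

Carnevale [5, Theorem 1.1] constructs, for every $\Delta$ between an absolute constant and $n-1$, a connected temporal graph of underlying maximum degree at most $\Delta$ that requires $\Omega(\Delta n(1+\log(n/\Delta)))$ time steps. Hence Theorem 1.3 is optimal up to a factor $O(\log^3n)$, and up to $O(\log^2n)$ when $D\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$. For planar underlying graphs of bounded degree, the lower bound is $\Omega(n\log n)$ [1, 8].

## 8 Conclusion

The worst-case exploration time with $q$ fibers is $\Theta(qn)$ once $q\ge\log^3n\,\log^*n$. Near-linear exploration also follows from a small equitable partition or from small degrees.

For constant $q$ and for constant $D$, the answer still lies between $n\log n$ and $n\log^3n$. We have not narrowed this gap for constant $q$, and our results do not improve the $O(n\log^3n)$ rendezvous bound of [12]. It is natural to ask whether $O(qn+n\log n)$ time steps always suffice, and whether the additive form of Theorem 1.1 holds with $p$ in place of $q$.
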